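\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\p}{{\overline p}}
\newcommand{\q}{{\overline q}}
\newcommand{\tp}{{\overline t}}
\newcommand{\Gp}{\mathscr G_{\p}}
\newcommand{\Gq}{\mathscr G_{\q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\gE}{\mathfrak E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tc}{{\mathtt c}}
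\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{{\mathtt v}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\title{Global invariance of intersection homotopy and local flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saralegi-Aranguren and Tanr\'e proved that certain coarsenings of Thom-Mather spaces preserve the intersection homotopy groups, under a local hypothesis on the links of the exceptional strata. We study the global groups when this hypothesis fails. For any coarsening of CS sets, we compute the kernel on intersection fundamental groups and show that the coarsening acts as a plus construction in an explicit range of degrees.

We then prove a global converse. A coarsening of a compact CS set preserves the intersection homotopy groups for all $K$-perversities if, and only if, its exceptional strata are locally flat, and one perversity suffices for the test. On a closed manifold, the local hypothesis is necessary for each perversity bounded by~$1$. This bound is optimal: beyond it, two stratifications of a sphere with the same links can behave differently.
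\end{abstract}

\maketitle
\tableofcontents

Gajer \cite{Ga} attached a Kan complex $\Gp(X,\cS)$ to a filtered space $(X,\cS)$ and a perversity $\p$. Its homotopy groups are the intersection homotopy groups $\pi_\star^{\p}(X,\cS)$. The subject of this paper is their dependence on the stratification.

\medskip
We use the framework of Saralegi-Aranguren and Tanr\'e \cite{ST}. Let $(X,\cS,\cT)$ be a CS-coarsening of dimension $n$, let $\p$ be a $K$-perversity on it, and let $\q=\iota_\star\p$ be its pushforward. (Definitions are in Sections~\ref{sec:cs} and~\ref{sec:perv}.) We say that \emph{invariance holds} if the map induced by the identity,
$$\iota\colon \Gp(X,\cS)\longrightarrow\Gq(X,\cT),$$
is a weak equivalence. The corresponding statement for intersection homology is true, see \cite{GM,Ki,Sa}. For homotopy, the difficulty lies in the \emph{exceptional} strata, which are singular for $\cS$ and contained in the regular part of $\cT$. Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST2} proved invariance for GM-perversities in their absence, and observed that it fails for the double suspension of the Poincar\'e sphere. The two main theorems of \cite{ST} give invariance for $\p\le\tp$ in two cases. In the first, there is no exceptional stratum. In the second, $(X,\cS)$ is a normal connected Thom-Mather space with finitely many strata, and
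\begin{equation}\tag{H}\label{H}
\pi_1^{\p}(\rc L)=\{1\}\quad\text{for the link $L$ of every exceptional stratum.}
\end{equation}

Hypothesis \eqref{H} is clearly needed for invariance on each conical chart. This says nothing about $X$ itself, since the local groups may die in $X$ and the defects of several strata may cancel. We address two global questions. What remains true without \eqref{H}? When does invariance on $X$ alone force~\eqref{H}?

\medskip
Call an exceptional stratum \emph{$\p$-wild} if $\Gp\rc L$ is not simply connected, and let $W$ be the closure of the union of the $\p$-wild strata. The space $\Gp\rc L$ turns out to be connected, so \eqref{H} means $W=\emptyset$. For a stratum $S\subset W$ with link $L$, we set
$$
d(S)=\begin{cases}
\inf\{j\mid \widetilde H_j(\Gp\rc L;\Z)\ne0\}&\text{if $S$ is exceptional,}\\
D\p(S)+1&\text{if $S$ is not exceptional and $D\p(S)\ge1$,}\\
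\infty&\text{otherwise,}
\end{cases}
$$
and $d=\inf_{S\subset W}d(S)$, with $\inf\emptyset=\infty$. The first result has no hypothesis.

\begin{theorem}\label{thm:A}
For any $K$-perversity on any CS-coarsening, the map $\iota$ is bijective on $\pi_0$ and surjective on $\pi_1$. On each component, the kernel $N$ on $\pi_1$ is perfect, and it is normally generated by the images of the groups $\pi_1^{\p}(\rc L)$ of the $\p$-wild strata. Moreover $d\ge2$, and the map induced on the plus construction with respect to $N$,
$$\Gp(X,\cS)^+\longrightarrow\Gq(X,\cT),$$
is $d$-connected. In particular, when $d=\infty$, invariance holds if, and only if, these local groups have trivial image in $\pi_1^{\p}(X,\cS)$.
\end{theorem}

The case $W=\emptyset$ contains both theorems of \cite{ST}. One can also have $d=\infty$ with $W\neq\emptyset$, see Section~\ref{sec:GM}. Our main result is the following converse.

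\begin{theorem}\label{thm:B}
Let $\p$ be a $K$-perversity on a CS-coarsening $(X,\cS,\cT)$ of dimension $n$. Suppose that
\begin{enumerate}
\item[\rm(B1)] $W$ is compact;
\item[\rm(B2)] $\p(S)\ge\tp(S)$ for each non-exceptional stratum $S\subset W$;
\item[\rm(B3)] $\p(S)\le1$ for each $\p$-wild stratum $S$ of positive dimension.
\end{enumerate}
If the value $1$ occurs in {\rm(B3)}, suppose also that the regular part of $\cT$ is orientable or equal to $X$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item invariance holds;
\item $\pi_j^{\p}(X,\cS)\to\pi_j^{\q}(X,\cT)$ is bijective for $j<n$ and surjective for $j=n$, at all basepoints;
\item hypothesis \eqref{H} is satisfied.
\end{enumerate}
\end{theorem}

Conditions (B1) and (B2) are automatic for a stratification of a closed manifold, with $\cT$ trivial. The theorem is sharp in four respects. It becomes false if we drop (B1), if we replace $\tp(S)$ by $\tp(S)-1$ in (B2), if we replace $1$ by $2$ in (B3), or if we replace $n$ by $n-1$ in (ii). See Example~\ref{ex:sharp} and Theorem~\ref{thm:D}. We do not know whether the orientability condition is needed.

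When all perversities are considered together, we get a geometric criterion for every compact CS set.

\begin{theorem}\label{thm:C}
Let $(X,\cS,\cT)$ be a CS-coarsening with $X$ compact and no exceptional stratum of codimension $1$. Let $\p_0$ be the $K$-perversity equal to $0$ on the exceptional strata and to $\tp$ on the others. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item invariance holds for every $K$-perversity;
\item invariance holds for $\p_0$;
\item every exceptional stratum is a locally flat submanifold of the regular part of $\cT$.
\end{enumerate}
\end{theorem}

The condition on codimension $1$ is necessary for the existence of a $K$-perversity. The last result sorts out all the GM-perversities on closed manifolds.

\begin{theorem}\label{thm:D}
Let $n\ge5$ and let $\p$ be a GM-perversity. Consider the CS stratifications $\cS$, without strata of codimension $1$, of closed topological $n$-manifolds $M$, and the maps $\pi_\star^{\p}(M,\cS)\to\pi_\star(M)$.
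\begin{enumerate}[\rm(i)]
\item If $\p(n-1)=n-3$, invariance always holds.
\item If $\p(n-1)\le1$, invariance holds if, and only if, all the strata are locally flat.
\item If $2\le\p(n-1)\le n-4$, invariance is not determined by the links. The sphere $S^n$ has two stratifications, each with a $\p$-wild circle as only singular stratum, which are isomorphic near these circles and such that invariance holds for exactly one of them.
\item If $3\le\p(n-1)\le n-4$ and $n\ge8$, every finitely presented group with $H_1=H_2=0$ is the group $\pi_1^{\p}(\rc L)$ of a stratum, in some stratification of $S^n$ for which invariance holds.
\end{enumerate}
\end{theorem}

\medskip
We now describe the method. We compare the charts of $\cS$ and $\cT$ directly, without decomposing into simple coarsenings. At a non-exceptional point, the relevant homotopy fibre is a join, so its connectivity can be read in homology. This leads to Theorem~\ref{thm:A}. For the converse, compactness allows us to lift a local orientation class to the Gajer space. It follows that the fundamental class of a wild link dies in a Postnikov section of that link. When $\p(S)\le1$, Poincar\'e duality and the theorems of Feit--Thompson and Stallings show that this is impossible.

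\medskip
Here are our conventions. The closed and open cones on $L$ are $\tc L$ and $\rc L$, with apex $\tv$. A map is \emph{$e$-connected} if it is bijective on $\pi_j$ for $j<e$ and surjective on $\pi_e$, at all basepoints. For $k\ge0$, a map $A\to B$ is a \emph{$k$-truncation} if it is $(k+1)$-connected and $B$ has no homotopy above degree $k$. We then write $B\simeq P_kA$. An $\infty$-truncation is a weak equivalence. For $k<0$, a $k$-truncation is a map from a non-empty space to a contractible one.

\section{CS sets and coarsenings}\label{sec:cs}
\begin{quote}
We fix the vocabulary, state an induction principle on open subsets, and describe the links of exceptional strata.
\end{quote}

\begin{definition}
A \emph{CS set} of dimension $n$ is a Hausdorff space $X$, filtered by closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$, with two properties. Each $X_a\sm X_{a-1}$ is an $a$-manifold, whose components are the \emph{strata}. For $a<n$, each point of $X_a\sm X_{a-1}$ has an open neighborhood $V$ with a filtered homeomorphism $V\cong\R^a\times\rc L$ sending it to $(0,\tv)$, where $L$ is a non-empty compact filtered space. We call $V$ a \emph{chart} and $L$ a \emph{link}. The set of strata is denoted by $\cS$, and $\Sigma_\cS=X_{n-1}$ is the \emph{singular set}.
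\end{definition}

The strata form a locally finite family, the closure of a stratum is a union of strata, and the regular part $X\sm\Sigma_\cS$ is dense, see \cite[Section 2.3]{Fr}. We write $S\preceq Q$ if $S\subset\overline Q$. If $V$ is a chart at a point of $S$, then $V\cap S=\R^a\times\{\tv\}$, and $S\preceq Q$ for every stratum $Q$ meeting $V$.

Shrinking the two factors of $V$ gives a basis of charts $V_\varepsilon$. The inclusion $(V_\varepsilon,V_\varepsilon\sm S)\subset(V,V\sm S)$ is a homotopy equivalence, through homotopies that keep each point in its stratum. Two charts at one point can be \emph{interleaved}: $V'_\delta\subset V_\varepsilon\subset V'_\eta\subset V$. A functor which sends the inclusions $V_\varepsilon\subset V$ and $V'_\delta\subset V'_\eta$ to weak equivalences does the same for the three inclusions of this chain. As $S$ is connected, the weak homotopy types of $L$, of its regular part, and of the Gajer space of $\rc L$ therefore depend only on $S$.

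The next lemma is a form of the Mayer--Vietoris argument of King \cite{Ki} and Friedman \cite[Theorem 5.1.4]{Fr}.

\begin{lemma}\label{lem:ind}
Let $\cP$ be a family of open subsets of a CS set $X$ such that
\begin{enumerate}[\rm(a)]
\item $\cP$ contains all open subsets of the regular part;
\item $\cP$ is stable under unions of totally ordered families;
\item if $U$, $U'$ and $U\cap U'$ are in $\cP$, then so is $U\cup U'$;
\item if $V$ is a chart at a point of a singular stratum $S$ and $V\sm S\in\cP$, then $V\in\cP$.
\end{enumerate}
Then $\cP$ contains all open subsets of $X$.
\end{lemma}

\begin{proof}
By descending induction on $a$, suppose that $\cP$ contains the open subsets of $X\sm X_a$. Let $V=\R^a\times\rc L$ be a chart of a stratum $S$. If $O\subset\R^a$ is an open box, then $O\times\rc L$ is a chart, and it is in $\cP$ by (d). Boxes are stable under intersection, so (c) and (b) extend this to every open $O\subset\R^a$. By (c), we get $(O\times\rc L)\cup(V\sm S)\in\cP$.

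Let $U\subset X\sm X_{a-1}$ be open. By Zorn's lemma, there is a maximal $U'\in\cP$ with $U\sm X_a\subset U'\subset U$. If $x\in U\sm U'$, choose a chart $V\subset U$ at $x$. The set $U'\cap V$ has the form just treated, so $U'\cup V\in\cP$, a contradiction.
\end{proof}

\begin{definition}[\cite{ST}]
A \emph{CS-coarsening} $(X,\cS,\cT)$ consists of two CS structures on $X$ such that each stratum of $\cT$ is a union of strata of $\cS$. We denote by $S^\iota\in\cT$ the stratum containing $S\in\cS$, and by $R=X\sm\Sigma_\cT$ the regular part of $\cT$. A singular stratum $S\in\cS$ is \emph{exceptional} if $S\subset R$.
\end{definition}

Unless otherwise stated, strata, charts and links refer to $\cS$. A chart of an exceptional stratum lies in the $n$-manifold $R$, because $\Sigma_\cT$ is a closed union of strata.

\begin{lemma}\label{lem:link}
Let $S$ be an exceptional stratum of codimension $m+1\ge2$, with link $L$.
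\begin{enumerate}[\rm(i)]
\item The space $L$ has the integral homology of $S^m$ and a finitely presented fundamental group. Cap product with a generator $[L]\in H_m(L;\Z)$ gives isomorphisms $H^j(L;E)\cong H_{m-j}(L;E)$ for all local systems $E$.
\item If $m\le2$ or $\dim S=0$, then $S$ is locally flat in $R$. If $m\ge2$, then $S$ is locally flat if, and only if, $L$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V=\R^a\times\rc L$ be a chart at $x$. The equality $H_j(V,V\sm x)=\widetilde H_{j-a-1}(L)$ gives the homology of $L$. Since $L\times\R^{a+1}$ is a manifold, $L$ is a compact ENR and $L\times(S^1)^{a+1}$ is a closed connected orientable $n$-manifold. So $\pi_1L$ is finitely presented. For coefficients pulled back from $L$, the K\"unneth formula identifies the duality isomorphism of this manifold with the tensor product of $-\cap[L]$ and the duality isomorphism of the torus. Hence $-\cap[L]$ is an isomorphism.

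(ii) A point is locally flat. If $m\le2$, the ENR homology manifold $L$ is a manifold \cite{Wi}, hence a sphere, and the chart is flat. If $S$ is locally flat, a flat chart placed between $V_\varepsilon$ and $V$ makes $L$ a homotopy retract of $S^m$. It remains to treat the case where $L$ is simply connected, $m\ge3$ and $a\ge1$. Then $n\ge5$, and the sets $V_\varepsilon\sm S$ are simply connected, so $S$ is $1$-LCC in $R$. A $1$-LCC submanifold of codimension at least $3$ in a manifold of dimension at least $5$ is locally flat, by work of Bryant--Seebeck, \v Cernavski\u\i\ and Miller, see \cite[Chapter 5]{DV}.
\end{proof}

\section{Perversities and intersection homotopy groups}\label{sec:perv}
\begin{quote}
This section gathers the inequalities satisfied by $K$-perversities and the properties of Gajer spaces that we need.
\end{quote}

A \emph{perversity} is a map $\p\colon\cS\to\Z\cup\{\pm\infty\}$ vanishing on the regular strata. On a singular stratum, we set $\tp(S)=\codim S-2$ and $D\p(S)=\tp(S)-\p(S)$.

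\begin{definition}[\cite{Sa,ST}]
A \emph{$K$-perversity} on $(X,\cS,\cT)$ is a perversity $\p$ on $\cS$ such that, whenever $S^\iota=Q^\iota$,
\begin{enumerate}
\item[(K1)] $\p(Q)\le\p(S)\le\p(Q)+\tp(S)-\tp(Q)$ if $S\preceq Q$;
\item[(K2)] $\p(S)=\p(Q)$ if $\dim S=\dim Q$.
\end{enumerate}
Its \emph{pushforward} is given on singular strata by $\q(T)=\inf\{\p(S)\mid S^\iota=T\}$.
\end{definition}

Any stratum $S\subset T$ lies in the closure of a stratum $Q\subset T$ with $\dim Q=\dim T$, and the two axioms give $\q(T)=\p(Q)$. Therefore
\begin{align}
0\le\p(S)&\le\tp(S)&&\text{if $S$ is exceptional,}\label{eq:exc}\\
D\q(T)\le D\p(S)&\le D\q(T)+\dim T-\dim S&&\text{if $T=S^\iota$ is singular.}\label{eq:K}
\end{align}

A singular simplex $\sigma\colon\Delta\to X$ is \emph{$\p$-full} if, for each face $F$ of $\Delta$ (including $\Delta$) and each singular stratum $S$, the set $\sigma^{-1}(S)\cap F$ lies in a finite union of affine simplices of dimension at most $\dim F-D\p(S)-2$. For $U\subset X$ open, the $\p$-full simplices of $U$ form a Kan complex $\Gp U$. We define $\Gq U$ in the same way from $\cT$. By \eqref{eq:K} and local finiteness, there is an inclusion
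$$\iota_U\colon\Gp U\hookrightarrow\Gq U.$$

We use three facts from \cite{Ga,CST2}, see also \cite[Section 4]{ST}. A homotopy that keeps each point in its stratum induces a simplicial homotopy. For an unstratified space $O$, we have $\Gp(O\times X)=\Sing O\times\Gp X$. Finally, the \emph{cone formula} says that
\begin{equation}\label{eq:cone}
\Gp L\simeq\Gp(\rc L\sm\tv)\longrightarrow\Gp\rc L\quad\text{is a $k$-truncation, where }k=D\p(\tv).
\end{equation}
It holds for all values of $k$. Indeed, the full simplices of dimension at most $k+1$ miss the apex, and for $j>k$ a full map on $\partial\Delta^{j+1}$ extends radially to a full simplex.

The following lemma is a homotopical version of the small simplices theorems of \cite{CST1,CST2}. For two connected open sets with connected intersection, it appears in \cite[Section 3]{CST3}. We need it without any connectedness.

\begin{lemma}\label{lem:small}
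For an open cover $(U_i)$ of a CS set $X$, the inclusion $\bigcup_i\Gp U_i\subset\Gp X$ is a weak equivalence.
\end{lemma}

\begin{proof}
Write $\mathscr G'=\bigcup_i\Gp U_i$. By simplicial approximation, it suffices to take a finite ordered simplicial pair $(K,K_0)$ with a simplicial map $f\colon(K,K_0)\to(\Gp X,\mathscr G')$, and to deform $f$ into $\mathscr G'$ through maps of pairs. View $f$ as a continuous map $|K|\to X$. It meets finitely many strata. For each simplex $\tau$ and each singular stratum $S$, cover $f^{-1}(S)\cap\tau$ by finitely many affine subspaces of the span of $\tau$, of codimension at least $D\p(S)+2$.

Choose an ordered triangulation $K'$ of $|K|\times[0,1]$ in which each $\tau\times[0,1]$ is a subcomplex. We ask that it be $K$ at the bottom, and so fine at the top that $f$ sends each simplex there into some $U_i$. Project the vertices of $K'$ to $|K|$, move each image slightly inside the open simplex containing it, and extend linearly. This gives a map $g\colon|K'|\to|K|$ which is the identity at the bottom.

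Let $\alpha$ be a simplex of $K'$, whose vertices go to points $w_j$ of open simplices $\mathring\tau_j$. Let $\tau$ be the simplex spanned by the $\tau_j$. The map
$$\textstyle\prod_j\mathring\tau_j\times\mathring\alpha\longrightarrow\mathring\tau,\qquad((w_j),(t_j))\longmapsto\sum_jt_jw_j,$$
is a submersion, since the directions of the $\tau_j$ and the vectors $w_j-w_0$ span the direction of $\tau$. By Sard's theorem, for almost all choices of the moves, each $g|_{\mathring\alpha}$ is transverse to the affine subspaces chosen for $\tau$. Then $f\circ g$ is $\p$-full on every simplex of $K'$. For small moves, it sends the top and $|K_0|\times[0,1]$ into $\mathscr G'$. This is the required deformation.
\end{proof}

Thus $\Gp(U\cup U')$ is the homotopy pushout of $\Gp U\leftarrow\Gp(U\cap U')\to\Gp U'$. In particular, we have excision and Mayer--Vietoris sequences with local coefficients.

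\section{Conical charts and CS-coarsenings}\label{sec:charts}
\begin{quote}
From now on, $\p$ is a $K$-perversity on $(X,\cS,\cT)$, with pushforward $\q$. We compare the two Gajer spaces on a chart and show that they agree away from~$W$.
\end{quote}

The first statement is a homotopical counterpart of the computation for a product of two cones in \cite[Section 7]{ST}.

\begin{proposition}\label{prop:chart}
Let $V$ be a chart of a non-exceptional singular stratum $S$, and let $k=D\p(S)$. Then $\Gq(V\sm S)\to\Gq V$ is a $k$-truncation. Hence $\iota_V$ is the map induced by $\iota_{V\sm S}$ on $k$-truncations.
\end{proposition}

\begin{proof}
Set $T=S^\iota$, $a=\dim S$, $c=\dim T-a$ and $\ell=\max(D\q(T),-1)$. Choose a $\cT$-chart $V'=\R^{a+c}\times\rc L'$ with the same center as $V$, and interleave: $V'_\delta\subset V_\varepsilon\subset V'\subset V$. Homotopies preserving the strata of $\cS$ preserve those of $\cT$. So $\Gq V\simeq\Gq V'\simeq P_\ell\Gq L'$, and by \eqref{eq:K} this space has no homotopy above degree $k$. Also, the pair $(\Gq V,\Gq(V\sm S))$ is a homotopy retract of $(\Gq V',\Gq(V'\sm S))$. As $k\le\ell+c$, it remains to show that the homotopy fibres of $\Gq(V'\sm S)\to\Gq V'$ are $(\ell+c)$-connected.

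The set $S\cap V'$ is an $a$-manifold, closed in $\R^{a+c}\times\{\tv\}$. Let $O$ be its complement in $\R^{a+c}$. By duality, $H_j(\R^{a+c},O)\cong H_c^{a+c-j}(S\cap V')$, which vanishes for $j<c$. We cover $V'\sm S$ by $O\times\rc L'$ and $\R^{a+c}\times(\rc L'\sm\tv)$. Then $\Gq(V'\sm S)$ is the homotopy pushout of
$$O\times P_\ell\Gq L'\longleftarrow O\times\Gq L'\longrightarrow\Gq L'.$$
Homotopy fibres over a fixed base commute with homotopy pushouts \cite{Pu}. Each fibre under study is therefore a join $O*F$, where $F$ is a homotopy fibre of $\Gq L'\to P_\ell\Gq L'$. The space $F$ is non-empty and $\ell$-connected.

If $c=0$, then $O=\emptyset$ and $O*F=F$. If $c\ge1$, then $O$ is non-empty and $\widetilde H_j(O)=0$ for $j\le c-2$. So $O*F$ is connected, with no reduced homology in degrees $\le\ell+c$. If $\ell+c\ge1$, one of the spaces $O$ and $F$ is connected, so $O*F$ is simply connected. The Hurewicz theorem ends the proof.
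\end{proof}

The set $W$ is a closed union of singular strata. So a chart of a stratum not contained in $W$ is disjoint from $W$.

\begin{proposition}\label{prop:tame}
The map $\iota_U$ is a weak equivalence for every open subset $U\subset X\sm W$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:ind} to $X\sm W$. Conditions (a) and (b) are clear, and (c) follows from Lemma~\ref{lem:small}. For a non-exceptional stratum, (d) is Proposition~\ref{prop:chart}. Let $S$ be exceptional of codimension $m+1$, and set $k=D\p(S)$. Then $0\le k\le m-1$ by \eqref{eq:exc}, and $\Gq V=\Sing V$ is contractible. If $\iota_{V\sm S}$ is a weak equivalence, then $\Gp V\simeq P_kL$. For $k=0$, this space is contractible because $L$ is connected. For $k\ge1$, we have $\pi_1L=\pi_1\Gp V=\{1\}$, since $S$ is not $\p$-wild. Then $L$ is $(m-1)$-connected and $P_kL$ is again contractible.
\end{proof}

\begin{corollary}\label{cor:max}
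If $W=\emptyset$, every exceptional stratum with $D\p(S)\ge1$ is locally flat. If $W\ne\emptyset$, let $S$ be a $\p$-wild stratum of maximal dimension, with link $L$, and let $k=D\p(S)$. Then $\Gp L\to\Sing L$ is a weak equivalence, $\Gp\rc L\simeq P_kL$, $k\ge1$ and $\pi_1L\ne\{1\}$. Moreover, $S$ is not locally flat and $\dim S\ge1$.
\end{corollary}

\begin{proof}
In both cases, $V\sm S$ misses $W$ for a chart $V$ of $S$. Proposition~\ref{prop:tame} and \eqref{eq:cone} give $\Gp L\simeq\Sing L$ and $\Gp\rc L\simeq P_kL$. Thus $S$ is $\p$-wild exactly when $k\ge1$ and $\pi_1L\ne\{1\}$. As $k\ge1$ forces $\codim S\ge3$, Lemma~\ref{lem:link}(ii) gives the rest.
\end{proof}

\section{Connectivity and proof of Theorem~\ref{thm:A}}\label{sec:A}
\begin{quote}
We bound the homological connectivity of $\iota$, then identify its kernel on fundamental groups by means of coverings.
\end{quote}

An inclusion $A\subset B$ is \emph{homologically $e$-connected} if $H_j(B,A;\gE)=0$ for all $j\le e$ and all local systems $\gE$ on $B$. For $e\ge2$, the pullback to $A$ of the universal cover of a component of $B$ is then connected and has $H_1=0$. So the inclusion is bijective on $\pi_0$, and surjective on $\pi_1$ with perfect kernel.

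\begin{proposition}\label{prop:conn}
Let $r=\inf\{D\p(S)\mid S\subset W,\ D\p(S)\ge1\}$. Then $d\ge r+1\ge2$, and $\iota_U$ is homologically $d$-connected for every open $U\subset X$. If $V$ is a chart of a stratum with $D\p(S)\le0$, then $\iota_V$ is a weak equivalence.
\end{proposition}

\begin{proof}
For $e\ge2$, let $\cP_e$ be the family of open sets $U$ such that $\iota_U$ is homologically $e$-connected. It satisfies (a), (b) and (c) of Lemma~\ref{lem:ind}. Let $V$ be a chart of $S$ with $V\sm S\in\cP_e$, and set $k=D\p(S)$.

If $S\not\subset W$, then $V\in\cP_e$ by Proposition~\ref{prop:tame}. Suppose next that $k\le0$. Then $\Gq(V\sm S)\to\Gq V$ is a $k$-truncation. This is Proposition~\ref{prop:chart} if $S$ is not exceptional, and it follows from the connectedness of $L$ otherwise. As $\iota_{V\sm S}$ is bijective on $\pi_0$, the map $\iota_V$ is a weak equivalence.

Suppose now $S\subset W$ and $k\ge1$. The map $\Gq(V\sm S)\to\Gq V$ is homologically $(k+1)$-connected. This comes from Proposition~\ref{prop:chart} in the non-exceptional case, and from Lemma~\ref{lem:link}(i) and \eqref{eq:exc} in the exceptional one. If $e\le k+1$, the composite $\Gp(V\sm S)\to\Gq V$ is thus homologically $e$-connected. By \eqref{eq:cone} and the exact sequence of the triple $(\Gq V,\Gp V,\Gp(V\sm S))$, we get $V\in\cP_e$.

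This proves (d) for $e=r+1$, so all open sets are in $\cP_{r+1}$. For an exceptional $S\subset W$, the space $\Gq V$ is contractible, and $V\in\cP_e$ means $e\le d(S)$. Hence $d\ge r+1$. Finally, (d) holds for $e=d$. For an exceptional $S\subset W$, this is the inequality $d\le d(S)$. For a non-exceptional $S\subset W$ with $k\ge1$, it follows from $d\le k+1$.
\end{proof}

In particular, $\Gp\rc L$ is connected for each exceptional stratum, as announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:conn}, each $\iota_U$ is $1$-connected and $N$ is perfect. The map $\Gp(X,\cS)^+\to\Gq(X,\cT)$ is bijective on $\pi_0$ and $\pi_1$, and homologically $d$-connected. It is $d$-connected by the Hurewicz theorem on universal covers.

It remains to describe $N$. Call a covering of $\Gp U$ \emph{admissible} if it is trivial over $\Gp V$ for every chart $V\subset U$ of a $\p$-wild stratum. Let $\cP$ be the family of open sets $U$ such that each admissible covering of $\Gp U$ extends to $\Gq U$. Since every $\iota_U$ is $1$-connected, restriction of coverings along $\iota_U$ is fully faithful. An extension is therefore unique up to a unique isomorphism. So extensions over open sets $U_i$ glue over $\bigcup_i\Gq U_i$, and Lemma~\ref{lem:small} shows that $\cP$ is stable under arbitrary unions. It clearly contains the open subsets of $X\sm\Sigma_\cS$.

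We check (d) of Lemma~\ref{lem:ind}. If $S$ is exceptional, an admissible covering of $\Gp V$ is trivial, whether or not $S$ is $\p$-wild. If $D\p(S)\le0$, then $\iota_V$ is a weak equivalence. In the remaining case, \eqref{eq:cone} and Proposition~\ref{prop:chart} show that $V\sm S\subset V$ induces equivalences of fundamental groupoids on both Gajer spaces. Hence $X\in\cP$.

Let $N'$ be the normal subgroup generated by the images of the local groups. The covering associated with $N'$ is admissible, so $N\subset N'$. Conversely $N'\subset N$, because $\Gq V$ is contractible for a chart $V$ of an exceptional stratum.
\end{proof}

\section{Fundamental classes and CS-coarsenings}\label{sec:fund}
\begin{quote}
We show that the vanishing of one global homology group kills the fundamental class of a wild link in its Postnikov section. We then draw the consequences for the fundamental group of the link.
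\end{quote}

Let $\Lambda$ be $\Z$ or $\F_2$. We fix a local system $\gE$ on $\Gq X$ whose restriction to $\Gq R=\Sing R$ is the $\Lambda$-orientation system of the manifold $R$. Such a system always exists for $\Lambda=\F_2$. For $\Lambda=\Z$, it exists if $R$ is orientable or $R=X$. We set
$$C(U)=C_\star(\Gq U;\gE)/C_\star(\Gp U;\gE),\qquad\cH_j(U)=H_j(C(U)).$$
For $U'\subset U$, the complex $C(U')$ is a subcomplex of $C(U)$, and $\cH_\star(U,U')$ denotes the homology of the quotient. By Lemma~\ref{lem:small}, these groups satisfy excision and have Mayer--Vietoris sequences.

\begin{lemma}\label{lem:pro}
Let $Z\subset X$ be compact. Suppose that each point of $Z$ has a basis of open neighborhoods $V$ with $\cH_\star(V)=0$. Then, for each $j$ and each open $U'\supset Z$, there is an open set $U$, with $Z\subset U\subset U'$, such that $\cH_j(U)\to\cH_j(U')$ is zero.
\end{lemma}

\begin{proof}
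We use induction on $j$, for all $Z$ at once. The case $j<0$ is trivial. Call a compact subset $Z_1\subset Z$ \emph{good} if it has an open neighborhood $U_1\subset U'$ such that $\cH_j(U_1)\to\cH_j(U')$ is zero. By hypothesis, $Z$ is a finite union of good subsets. So it suffices to prove that the union of two good subsets $Z_1,Z_2$ is good.

Let $U_1,U_2$ be the corresponding neighborhoods. By induction, $Z_1\cap Z_2$ has an open neighborhood $O\subset U_1\cap U_2$ such that $\cH_{j-1}(O)\to\cH_{j-1}(U_1\cap U_2)$ is zero. By separating the disjoint compact sets $Z_i\sm O$, we find open sets $O_i$ with $Z_i\subset O_i\subset U_i$ and $O_1\cap O_2\subset O$. Take a class in $\cH_j(O_1\cup O_2)$. Its image in $\cH_j(U_1\cup U_2)$ has zero Mayer--Vietoris boundary. This image therefore comes from $\cH_j(U_1)\oplus\cH_j(U_2)$, and it vanishes in $\cH_j(U')$.
\end{proof}

\begin{proposition}\label{prop:fund}
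Suppose that $W$ is compact, that $\cH_\star(V)=0$ for the charts $V$ at points of $W\cap\Sigma_\cT$, and that $\cH_n(X)=0$. Let $S$ be a $\p$-wild stratum of maximal dimension, with codimension $m+1$ and link $L$, and let $k=D\p(S)$. Then $[L]$ has zero image in $H_m(P_kL;\Lambda)$.
\end{proposition}

\begin{proof}
Fix $x\in S$. Apply Lemma~\ref{lem:pro} to $Z=W\cap\Sigma_\cT$, $U'=X\sm x$ and $j=n-1$, and let $U$ be the resulting open set. Then $K=W\sm U$ is a compact subset of $R$ containing $x$, and $X\sm K=U\cup(X\sm W)$. By Proposition~\ref{prop:tame}, $\cH_\star$ vanishes on the open subsets of $X\sm W$. So $\cH_\star(U)\cong\cH_\star(X\sm K)$, and
\begin{equation}\label{eq:zero}
\cH_{n-1}(X\sm K)\longrightarrow\cH_{n-1}(X\sm x)\quad\text{is zero.}
\end{equation}

The orientation class $o_K\in H_n(R,R\sm K;\gE)$ restricts to a generator $o_x$ of $H_n(R,R\sm x;\gE)\cong\Lambda$. Hence the image $\bar o_x$ of $o_x$ in $\cH_n(X,X\sm x)$ comes from $\cH_n(X,X\sm K)$. By \eqref{eq:zero}, its boundary in $\cH_{n-1}(X\sm x)$ vanishes. As $\cH_n(X)=0$, we get $\bar o_x=0$.

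Let $V=\R^a\times\rc L$ be a chart at $x$. It is a contractible subset of $R$, so $\gE$ is constant on it. By excision, $o_x$ has zero image in $\cH_n(V,V\sm x)$. Thus the map
$$H_n(\Gp V,\Gp(V\sm x);\Lambda)\longrightarrow H_n(V,V\sm x;\Lambda)$$
is surjective. Now $V\sm x$ is the union of $(\R^a\sm0)\times\rc L$ and $\R^a\times(\rc L\sm\tv)$. Lemma~\ref{lem:small} and the K\"unneth formula identify our map with
$$H_{m+1}(\Gp\rc L,\Gp L;\Lambda)\longrightarrow H_{m+1}(\rc L,L;\Lambda)\cong H_m(L;\Lambda).$$
By Corollary~\ref{cor:max}, this is the boundary map $H_{m+1}(P_kL,L;\Lambda)\to H_m(L;\Lambda)$. Its surjectivity is the assertion.
\end{proof}

The importance of the image of $[L]$ in $H_m(P_{m-2}L)$ is known from the classification of Poincar\'e complexes by Baues and Bleile \cite{BB}. We need only the following fact, which we prove directly.

\begin{lemma}\label{lem:group}
Let $S$ be an exceptional stratum of codimension $m+1$, with link $L$ and $k=D\p(S)\ge1$. Suppose that $[L]$ has zero image in $H_m(P_kL;\Lambda)$. If $\p(S)=0$ and $\Lambda=\F_2$, or if $\p(S)=1$ and $\Lambda=\Z$, then $L$ is simply connected.
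\end{lemma}

\begin{proof}
The group $\pi=\pi_1L$ is finitely presented and perfect, by Lemma~\ref{lem:link}. Let $f\colon L\to P_kL$ be the truncation, let $E$ be a $\Lambda[\pi]$-module, and set $i=m-k=\p(S)+1$. The map $f$ is bijective on $H^k(-;E)$. By duality, each $y\in H_i(L;E)$ can thus be written $y=f^\star u\cap[L]$, and then
$$f_\star y=u\cap f_\star[L]=0.$$
The classifying map $L\to K(\pi,1)$ factors through $f$. It is surjective on $H_i(-;E)$, because $i\le2$. Hence $H_i(\pi;E)=0$ for every $\Lambda[\pi]$-module $E$.

In the first case, $i=1$. The trivial $\F_2[\pi]$-module $\F_2$ is flat and finitely presented, hence projective. A splitting of the augmentation gives an invariant element of $\F_2[\pi]$ of augmentation $1$, so $\pi$ is finite of odd order. By the Feit--Thompson theorem \cite{FT}, it is solvable. Being perfect, it is trivial.

In the second case, $i=2$. The augmentation ideal of $\Z[\pi]$ is flat and finitely presented, hence projective. So $\pi$ is finitely generated of cohomological dimension at most $1$. By Stallings' theorem \cite{St}, it is free. Being perfect, it is trivial.
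\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:BC}
\begin{quote}
After the two proofs, one stratification of $S^5$ shows that (B1), (B2) and the degree $n$ in Theorem~\ref{thm:B} cannot be improved.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:tame} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. Assume (ii) and $W\ne\emptyset$. Let $S$ be a $\p$-wild stratum of maximal dimension. By Corollary~\ref{cor:max}, it has positive dimension, $D\p(S)\ge1$ and $\pi_1L\ne\{1\}$. By \eqref{eq:exc} and (B3), $\p(S)$ is $0$ or $1$. We take $\Lambda=\F_2$ in the first case and $\Lambda=\Z$ in the second. The system $\gE$ of Section~\ref{sec:fund} exists in both.

Since $\iota$ is $n$-connected, we have $\cH_n(X)=0$. By (B2) and Proposition~\ref{prop:conn}, $\cH_\star$ vanishes on the charts at points of $W\cap\Sigma_\cT$. Proposition~\ref{prop:fund} and Lemma~\ref{lem:group} now give $\pi_1L=\{1\}$, a contradiction.
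\end{proof}

\begin{remark}
Condition (B2) serves only to ensure invariance on the charts at points of $W\cap\Sigma_\cT$, and it can be replaced by that property. Condition (B3) and the orientability condition can be dropped if the link $L$ in the proof is aspherical, since then $P_kL\simeq L$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The axioms (K1) and (K2) are immediate for $\p_0$, so (i) implies (ii). The perversity $\p_0$ satisfies the hypotheses of Theorem~\ref{thm:B}. Under (ii), there is thus no $\p_0$-wild stratum. By Corollary~\ref{cor:max}, the exceptional strata of codimension at least $3$ are locally flat. Those of codimension $2$ are locally flat by Lemma~\ref{lem:link}. Finally, under (iii), Corollary~\ref{cor:max} gives $W=\emptyset$ for every $K$-perversity, and Proposition~\ref{prop:tame} gives (i).
\end{proof}

Our examples use two classical theorems. By Cannon and Edwards \cite{Ca,Ed}, a polyhedral homology $n$-manifold with $n\ge5$ is a topological manifold if the links of its vertices are simply connected. By Newman \cite{Ne}, a closed topological manifold homotopy equivalent to $S^n$, with $n\ge5$, is homeomorphic to $S^n$.

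\begin{example}\label{ex:sharp}
Let $L$ be the Brieskorn sphere $\Sigma(2,5,7)$. It is an aspherical homology $3$-sphere, and it bounds a compact contractible PL manifold $C$, see \cite{AK}. Let $X$ be the suspension of the simply connected polyhedron $Y=C\cup_L\tc L$, with suspension coordinate $t\in[-1,1]$. By the two theorems above, $X\cong S^5$. Let $\cS$ have the arc $J=\{\tv\}\times[-1,1]$ as singular set, with the points $t=-1,0,1$ as strata of dimension $0$.

We use the following consequence of Lemmas~\ref{lem:ind} and~\ref{lem:small} and of \eqref{eq:cone}. If $D\p\ge1$ on all singular strata, and the regular parts of all links are aspherical, then the Gajer space is weakly equivalent to the regular part. Here the regular parts of the links are $L$, $L\times\R$ and $\operatorname{int}C$. So, for any such $\p$,
$$\Gp(X,\cS)\simeq X\sm J\cong\operatorname{int}C\times\R$$
is contractible. Also, $\pi_1^{\p}(\rc L)=\pi_1L\ne\{1\}$ along the strata of dimension $1$.

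\smallskip
(a) Take $\cT$ trivial and $\p=\overline0$. Then $\iota$ is bijective on $\pi_j$ for $j\le4$, but not for $j=5$. So the degree $n$ in Theorem~\ref{thm:B}(ii) cannot be lowered.

\smallskip
(b) Restrict (a) to the open cone $X^-=\{t<0\}$. Both $X^-$ and $X^-\sm J$ are contractible, so invariance holds although \eqref{H} fails. Only (B1) is violated.

\smallskip
(c) Let $\cT$ have $J^+=\{\tv\}\times[0,1]$ as singular set, with the three strata of $\cS$ contained in it. Take $\p=0$ on the exceptional strata and $D\p=1$ on those of $J^+$. The $\cT$-link of the point $t=0$ is the suspension of $L$ with one singular pole, so its regular part is contractible. Hence $\Gq(X,\cT)\simeq X\sm J^+$. This space is the union of the contractible open sets $X^-$ and $X\sm J$, whose intersection is contractible. Again invariance holds and \eqref{H} fails. Only (B2) is violated, with $\p=\tp-1$ on $J^+$.
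\end{example}

\section{Refinements and GM-perversities}\label{sec:GM}
\begin{quote}
We specialize to pullback perversities and then to the perversities of Goresky and MacPherson, for which we prove Theorem~\ref{thm:D}.
\end{quote}

\begin{corollary}
Let $(X,\cS,\cT)$ be a CS-coarsening whose exceptional strata have codimension at least $2$ and all lie in one compact subset of $R$. Let $\q$ be any perversity on $\cT$, with pullback $\iota^\star\q(S)=\q(S^\iota)$. Then $\pi_\star^{\iota^\star\q}(X,\cS)\to\pi_\star^{\q}(X,\cT)$ is an isomorphism at all basepoints if, and only if, the exceptional strata are locally flat.
\end{corollary}

\begin{proof}
The pullback is a $K$-perversity with pushforward $\q$, see \cite[Section 3]{ST}. It vanishes on the exceptional strata, and $W$ is a compact subset of $R$. We apply Theorem~\ref{thm:B}, Corollary~\ref{cor:max} and Lemma~\ref{lem:link}.
\end{proof}

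A \emph{GM-perversity} is a function of the codimension with $\p(2)=0$ and $\p(i)\le\p(i+1)\le\p(i)+1$. In the absence of strata of codimension $1$, it is a $K$-perversity for any CS-coarsening.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(i) Here $D\p$ vanishes on the singular strata of positive dimension. So $W=\emptyset$ by Corollary~\ref{cor:max}.

\smallskip
(ii) By Theorem~\ref{thm:B}, invariance is equivalent to $W=\emptyset$. We have $D\p(i)\ge1$ for $4\le i\le n-1$, and the strata of the other codimensions are always locally flat. Corollary~\ref{cor:max} gives the result.

\smallskip
For (iii) and (iv), set $b=n-1$ and $k=D\p(b)=b-2-\p(b)\ge1$. Let $K$ be a finite acyclic simplicial complex of dimension at most $e$, where $e\le\p(b)$ and $2e+1\le b$. Embed $K$ in the interior of a ball $D^b\subset S^b$. Let $A$ be a regular neighborhood of $K$ and $L=\partial A$. Then $L$ is a homology $(b-1)$-sphere. By general position, $L\to A$ is $(b-e-1)$-connected. Therefore
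\begin{equation}\label{eq:LA}
L\to A\ \text{ is $(k+1)$-connected,}\qquad\text{and}\qquad P_kL\simeq P_kK.
\end{equation}

(iii) Take $e=2$, and let $K$ be a triangulation of the presentation complex of Higman's group $\langle x_i\mid x_{i+1}^{-1}x_ix_{i+1}=x_i^2,\ i\in\Z/4\rangle$. It is acyclic and aspherical, with infinite fundamental group \cite{DyV}. Hence $P_kL\simeq K$. We consider
$$X_1=S^1*L\qquad\text{and}\qquad X_2=\bigl(S^n\sm(S^1\times\operatorname{int}A)\bigr)\cup_{S^1\times L}(S^1\times\tc L),$$
where $S^1\times A\subset S^1\times D^b\subset S^n$ in the standard way. In each space, the only singular stratum is a circle with neighborhood $S^1\times\rc L$. Both spaces are manifolds, by the Cannon--Edwards theorem. They have the homology of $S^n$, since $A$ is acyclic. The regular part of $X_2$ is homeomorphic to $S^n\sm(S^1\times K)$, which is simply connected because $n\geq 6$. It follows that $X_2$ is simply connected, as is the join $X_1$. So both are homeomorphic to $S^n$.

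In both cases the circle is $\p$-wild and $d=\infty$. As $k\ge1$, the full simplices of dimension at most $2$ miss the circle, so $\pi_1^{\p}$ is the fundamental group of the regular part. This group is $\pi_1L\ne\{1\}$ for $X_1$, and it is trivial for $X_2$. Thus invariance fails for $X_1$ and, by Theorem~\ref{thm:A}, holds for $X_2$.

\smallskip
(iv) Let $G$ be finitely presented with $H_1(G)=H_2(G)=0$. As in \cite{Ke}, the second homology group of a finite presentation complex of $G$ has a basis of spherical classes. Killing them by $3$-cells gives an acyclic complex $K$ with $\pi_1K=G$, and we take $e=3$. The manifold $C=S^b\sm\operatorname{int}A$ is contractible, by general position and Alexander duality. The polyhedra
$$Y_0=C\cup_L\tc L\qquad\text{and}\qquad Y_1=A\cup_L\tc L$$
are simply connected homology manifolds with the homology of $S^b$. Glue the cones $\tc Y_0$ and $\tc Y_1$ along the copy of $\tc L$ in their bases. The result is contractible, with boundary $C\cup_LA=S^b$. Attaching a ball $D^n$ along this boundary gives a space $X_3$, homeomorphic to $S^n$ by the theorems of Cannon--Edwards and Newman.

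The singular strata of $X_3$ are the apexes of $\tc Y_0$ and $\tc Y_1$, and the open arc joining them through the apex of $\tc L$. The arc has link $L$, and $\pi_1^{\p}(\rc L)=G$ by \eqref{eq:LA}. The contractible open set $U=X_3\sm D^n$ is covered by $\rc Y_0$, $\rc Y_1$ and a neighborhood $\R\times\rc L$ of the open arc. So $\Gp U$ is the homotopy pushout of
$$P_{k'}\Gp Y_0\longleftarrow P_kL\longrightarrow P_{k'}\Gp Y_1,\qquad\text{where }k'=D\p(n)\in\{k,k+1\}.$$
Here $\Gp Y_0\simeq C\cup_LP_kL$ and $\Gp Y_1\simeq A\cup_LP_kL$, as homotopy pushouts.

The space $\Gp Y_0$ is $(k+1)$-connected, since $C$ is contractible and $L\to P_kL$ is $(k+1)$-connected. So the left-hand term is contractible. By \eqref{eq:LA}, the map $P_kL\to\Gp Y_1$ is $(k+1)$-connected. In particular $\pi_{k+1}\Gp Y_1=0$, and the right-hand arrow is a weak equivalence for both values of $k'$. Thus $\Gp U$ is contractible and $\iota_U$ is a weak equivalence. Lemma~\ref{lem:small}, applied to the cover of $X_3$ by $U$ and the regular part, shows that invariance holds.
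\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} S. Akbulut and R. Kirby, \emph{Mazur manifolds}, Michigan Math. J. 26 (1979).
\bibitem{BB} H. J. Baues and B. Bleile, \emph{Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. 8 (2008).
\bibitem{Ca} J. W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. 110 (1979).
\bibitem{CST1} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{A reasonable notion of dimension for singular intersection homology}, arXiv:2211.06090.
\bibitem{CST2} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Relation between intersection homology and homotopy groups}, arXiv:2211.06096.
\bibitem{CST3} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Homotopy truncations of homotopically stratified spaces}, arXiv:2304.14983.
\bibitem{DV} R. J. Daverman and G. A. Venema, \emph{Embeddings in manifolds}, Grad. Stud. Math. 106, Amer. Math. Soc., 2009.
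\bibitem{DyV} E. Dyer and A. T. Vasquez, \emph{Some small aspherical spaces}, J. Austral. Math. Soc. 16 (1973).
\bibitem{Ed} R. D. Edwards, \emph{The topology of manifolds and cell-like maps}, Proceedings of the International Congress of Mathematicians, Helsinki, 1978.
\bibitem{FT} W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. 13 (1963).
\bibitem{Fr} G. Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.
\bibitem{Ga} P. Gajer, \emph{The intersection Dold--Thom theorem}, Topology 35 (1996).
\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).
\bibitem{Ke} M. Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969).
\bibitem{Ki} H. C. King, \emph{Topological invariance of intersection homology without sheaves}, Topology Appl. 20 (1985).
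\bibitem{Ne} M. H. A. Newman, \emph{The engulfing theorem for topological manifolds}, Ann. of Math. 84 (1966).
\bibitem{Pu} V. Puppe, \emph{A remark on ``homotopy fibrations''}, Manuscripta Math. 12 (1974).
\bibitem{Sa} M. Saralegi-Aranguren, \emph{Refinement invariance of intersection (co)homologies}, arXiv:1909.05929.
\bibitem{ST} M. Saralegi-Aranguren and D. Tanr\'e, \emph{Intersection homotopy, refinements and coarsenings}, arXiv:2508.03224.
\bibitem{St} J. R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968).
\bibitem{Wi} R. L. Wilder, \emph{Topology of manifolds}, Amer. Math. Soc. Colloq. Publ. 32, 1949.
\end{thebibliography}

\end{document}
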